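\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mas}{\operatorname{Mas}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}

\title{Renormalized Oscillation Theory for Singular Linear
Hamiltonian Systems via a Schur Complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

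\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the renormalized oscillation theorems of
Howard and Sukhtayev for singular linear Hamiltonian systems. If the
spectral interval contains $N$ eigenvalues, a Schur complement reduces
the problem to a monotone path of $N \times N$ Hermitian matrices, and
the count follows from the intermediate value theorem. One argument
covers regular and singular endpoints, and it gives an exact count even
when the ends of the spectral interval are eigenvalues.
\end{abstract}

\section{Introduction} \label{introduction}

Our subject is the linear Hamiltonian system
\begin{equation} \label{system}
J y' = (B_0 (x) + \lambda B_1 (x)) y, \quad y(x) \in \C^{2n}, \qquad
J = \begin{pmatrix} 0 & -I_n \\ I_n & 0 \end{pmatrix},
\end{equation}
posed on $(a,b)$, where $-\infty \le a < b \le +\infty$. A solution is
said to {\it lie left} if $(B_1 y, y)$ is integrable near $a$, and to
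{\it lie right} if it is integrable near $b$. We work under the
hypotheses of Howard and Sukhtayev \cite{HS}.

\medskip
{\bf (A)} $B_0, B_1 \in L^1_{\loc} ((a,b), \C^{2n \times 2n})$, and both
are Hermitian almost everywhere.

\medskip
{\bf (B)} Each non-trivial solution of (\ref{system}) has
$\int_c^d (B_1 y, y)\, dx > 0$ whenever $a < c < d < b$.

\medskip
{\bf (C)} The dimensions $m_a$ and $m_b$ of the spaces of solutions that
lie left and right do not depend on $\lambda \in \C \setminus \R$.

\medskip
\noindent
The endpoint $a$ is called regular if the following optional condition holds.

\medskip
{\bf (A)$^\prime$} $a$ is finite, and $B_0$ and $B_1$ are integrable near $a$.

\medskip
By {\bf (B)} and Lebesgue's differentiation theorem, $B_1 \ge 0$ almost
everywhere. Let $\cH = L^2_{B_1} ((a,b), \C^{2n})$ be the Hilbert space
with inner product $\langle f, g \rangle = \int_a^b (B_1 f, g)\, dx$, in
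which functions of norm zero are identified with $0$.

\begin{definition}
(i) The maximal domain $\cD_M$ consists of the locally absolutely
continuous functions $y$ of finite norm such that $Jy' - B_0 y = B_1 f$
for some $f \in \cH$. In this case we write $\cL_M y = f$.

(ii) Fix $\lambda_0 \in \C \setminus \R$. A boundary matrix at $b$ is a
$2n \times n$ matrix $U^b (x)$ whose columns are independent solutions of
(\ref{system}) with $\lambda = \lambda_0$ that lie right, and for which
$U^b (x)^* J U^b (x) \to 0$ as $x \to b^-$. Boundary matrices $U^a$ at $a$
are defined in the same way.
\end{definition}

Given boundary matrices $U^a$ and $U^b$, let $\cL$ be the restriction of
$\cL_M$ to
\begin{equation} \label{domain}
\cD = \{ y \in \cD_M : \lim_{x \to a^+} U^a (x)^* J y(x) = 0, \quad
\lim_{x \to b^-} U^b (x)^* J y(x) = 0 \}.
\end{equation}
This includes both operators studied in \cite{HS}. The Niessen solutions
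used there are one way of choosing boundary matrices
(see \cite[Theorem VI.3.1]{Krall}). Under {\bf (A)$^\prime$}, if
$\alpha \in \C^{n \times 2n}$ has rank $n$ and $\alpha J \alpha^* = 0$, we
may take $U^a (a) = J \alpha^*$. The condition at $a$ then reads
$\alpha y(a) = 0$, and $\cL$ is the operator called $\cL^{\alpha}$ in \cite{HS}.

\begin{lemma} \label{self-adjoint-lemma}
Under {\bf (A)}, {\bf (B)}, and {\bf (C)}, boundary matrices exist at both
endpoints, and $\cL$ is self-adjoint for every choice of them.
\end{lemma}

A subspace of $\C^{2n}$ is {\it isotropic} if the form $(Ju, v)$ vanishes
on it, and {\it Lagrangian} if it also has the largest possible dimension,
$n$. A {\it frame} for a subspace is a matrix whose columns are a basis.
For $\lambda \in \R$, let $\ell_a (x; \lambda)$ be the space of values at
$x$ of the solutions of (\ref{system}) that lie left and satisfy the
condition at $a$ in (\ref{domain}). Define $\ell_b (x; \lambda)$ likewise.
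We will see in Lemma \ref{lagrangian-lemma} that these spaces are
Lagrangian if $\lambda \notin \sigma_{\ess} (\cL)$, and we let
$\bX_a (x; \lambda)$ and $\bX_b (x; \lambda)$ be frames for them that solve
(\ref{system}). For $\cL^{\alpha}$ we can take
$\bX_a (a; \lambda) = J \alpha^*$, so that $\ell_a$ is the path
$\ell_{\alpha}$ of \cite{HS}.

Write $\cN (\mathcal{I})$ for the number of eigenvalues of $\cL$ in
$\mathcal{I}$, with multiplicity, and $\mas$ for the Maslov index, whose
definition is recalled in Section \ref{maslov-section}. We will prove the
following two theorems.

\begin{theorem} \label{nullity-theorem}
Assume {\bf (A)}, {\bf (B)}, and {\bf (C)}, and let $\lambda_1 < \lambda_2$
be real numbers with
$[\lambda_1, \lambda_2] \cap \sigma_{\ess} (\cL) = \emptyset$. Then
\begin{equation*}
\begin{aligned}
\cN ((\lambda_1, \lambda_2))
&= \sum_{x \in (a,b)} \dim \big( \ell_a (x; \lambda_1) \cap \ell_b (x; \lambda_2) \big) \\
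&= \sum_{x \in (a,b)} \dim \ker \bX_a (x; \lambda_1)^* J \bX_b (x; \lambda_2).
\end{aligned}
\end{equation*}
\end{theorem}

\begin{theorem} \label{maslov-theorem}
In the setting of Theorem \ref{nullity-theorem}, let $\mathcal{I} = (a,b)$;
if {\bf (A)$^\prime$} holds, $\mathcal{I} = [a,b)$ is also allowed. Then
\begin{equation*}
\mas (\ell_a (\cdot; \lambda_1), \ell_b (\cdot; \lambda_2); \mathcal{I})
= \cN ((\lambda_1, \lambda_2)).
\end{equation*}
In particular,
\begin{equation} \label{HS-inequality}
\cN ([\lambda_1, \lambda_2)) \ge
\mas (\ell_a (\cdot; \lambda_1), \ell_b (\cdot; \lambda_2); \mathcal{I}),
\end{equation}
with equality if and only if $\lambda_1$ is not an eigenvalue of $\cL$.
\end{theorem}

The main results of \cite{HS}, Theorems 1.1 and 1.2 there, assert
(\ref{HS-inequality}) for $\cL^{\alpha}$ and $\cL$, with equality when
neither $\lambda_1$ nor $\lambda_2$ is an eigenvalue. Both are contained
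in Theorem \ref{maslov-theorem}.

We now compare our argument with earlier work. Gesztesy, Simon, and Teschl
\cite{GST} discovered that zeros of a Wronskian count the eigenvalues in a
spectral gap. For scalar Sturm--Liouville operators, Theorem
\ref{nullity-theorem} is theirs, and for Dirac operators it is due to
Teschl \cite{Teschl}. Gesztesy and Zinchenko \cite{GZ} treated limit-point
Hamiltonian systems, with $\lambda_1$ and $\lambda_2$ in the resolvent set,
by approximating with operators on smaller intervals. Howard and Sukhtayev
introduced the Maslov index into the subject, first for regular systems
\cite{HS-regular}, then for singular systems \cite{HS}, and more recently
for singular pencils \cite{HS-pencils}, which we do not consider. In
\cite{HS}, the inequality (\ref{HS-inequality}) comes from continuing the
frames analytically in $\lambda$ and computing Maslov indices around a
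rectangle and a triangle. The reverse inequality uses a Green's function
and the approximation method of \cite{GZ}. A further argument passes from
one singular endpoint to two.

Our proof uses none of these steps. Rescale so that $\lambda_1 = -1$ and
$\lambda_2 = 1$, and let $S_x$ be multiplication by $-1$ on $(a,x)$ and by
$+1$ on $(x,b)$. The two Lagrangian subspaces meet at $x$ exactly when
$\cL - S_x$ has a kernel. The Schur complement of $\cL - S_x$ on the
spectral subspace for $[-1,1]$ is a Hermitian matrix $F(x)$ with the same
nullity. The relation $S_x^2 = I$ yields an identity, (\ref{key-identity})
below, which shows that $F$ is monotone. Each eigenvalue of $F(x)$ then
vanishes exactly once on $[a,b]$, and this is the count.

Several ingredients are borrowed. Joining two solutions at a zero of their
Wronskian is the device of \cite{GST}. Interpolating between two operators,
and enlarging the support of the perturbation, appear in the relative
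oscillation theory of Kr\"uger and Teschl \cite{KT}. Counting conjugate
points by monotone eigenvalue curves is familiar from the Morse index
theorem \cite{Smale}. The Schur (or Feshbach) complement is classical; see
\cite{DES} for its use in spectral gaps. The monotonicity argument in
Section \ref{maslov-section} follows Atkinson \cite{Atkinson}, and the
proof of Lemma \ref{self-adjoint-lemma} is standard extension theory
\cite{BHS, LM}. Our contribution is the argument of Section
\ref{theorems-section}.

{\it Plan of the paper}. Section \ref{operator-section} shows that $\cL$
is self-adjoint and that $\ell_a$ and $\ell_b$ are Lagrangian. Section
\ref{maslov-section} expresses the Maslov index as a sum of intersection
dimensions. The theorems are proved in Section \ref{theorems-section}, and
Section \ref{application-section} contains an example. A reader who takes
the self-adjointness of $\cL$ as given can skip Section
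\ref{self-adjoint-section}, the only place where {\bf (C)} is used.

{\it Notational conventions}. The symbols $\langle \cdot, \cdot \rangle$
and $\| \cdot \|$ refer to $\cH$, and $(u,v) = v^* u$ refers to $\C^{2n}$.
The limits of $(Jy(x), z(x))$ at the endpoints are written $(Jy,z)_a$ and
$(Jy,z)_b$.

Since $B_1$ may be singular, two functions in $\cD$ might represent the
same element of $\cH$. We therefore identify $\cL$ and $\cL_M$ with their
graphs in $\cH \times \cH$. By {\bf (B)}, a point of the graph determines
the function $y$. The adjoint of a subspace $T \subset \cH \times \cH$ is
\[
T^* = \{ (z,g) : \langle f, z \rangle = \langle y, g \rangle
\text{ for all } (y,f) \in T \}.
\]
If $\cL = \cL^*$, then $\cL$ is the orthogonal sum of
$\{0\} \times \cD^{\perp}$ and a self-adjoint operator in $\overline{\cD}$
\cite[Chapter 1]{BHS}, and spectral terms refer to that operator. When
$\cD$ is dense, as it is taken to be in \cite{HS}, these are the usual
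notions.

\section{The Self-Adjoint Operator $\cL$} \label{operator-section}

\subsection{Green's Identity and Variation of Parameters}

If $Jy' = B_0 y + B_1 f$ and $Jz' = B_0 z + B_1 g$, then
\begin{equation} \label{lagrange}
(Jy, z)' = (B_1 f, z) - (B_1 y, g).
\end{equation}
For $y, z \in \cD_M$ the endpoint limits therefore exist, and
\begin{equation} \label{green}
\langle \cL_M y, z \rangle - \langle y, \cL_M z \rangle = (Jy,z)_b - (Jy,z)_a.
\end{equation}

Let $\lambda \in \R$, and let $\Phi$ be a fundamental matrix for
(\ref{system}) that equals $I$ at some point. By (\ref{lagrange}),
$\Phi^* J \Phi = J$. Hence, for $y(x) = \Phi (x) v(x)$,
\begin{equation} \label{variation}
Jy' = (B_0 + \lambda B_1) y + B_1 f \quad \iff \quad J v' = \Phi^* B_1 f.
\end{equation}
Fix $a < c < d < b$. The matrix $\Gamma = \int_c^d \Phi^* B_1 \Phi \, dx$
is invertible by {\bf (B)}. For $w \in \C^{2n}$ we set
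\begin{equation} \label{control}
f_w = \chi_{[c,d]} \Phi \Gamma^{-1} J w,
\quad \text{so that} \quad \int_a^b \Phi^* B_1 f_w \, dx = Jw.
\end{equation}
With $f = f_w$ in (\ref{variation}), the function $v$ is constant on each
side of $[c,d]$, and $v(d) - v(c) = w$. We can thus join any value $y(c)$
to any value $y(d)$. In particular, given two elements of $\cD_M$, there
is a third that agrees with the first near $a$ and with the second near
$b$. We call this {\it patching}.

\subsection{Proof of Lemma \ref{self-adjoint-lemma}} \label{self-adjoint-section}

{\it The adjoint.} Let $\cL_0$ be the restriction of $\cL_M$ to compactly
supported functions. We claim that $\cL_0^* = \cL_M$. One inclusion follows
from (\ref{green}). For the other, let $(z,g) \in \cL_0^*$, let $\tilde z$
solve $J \tilde z' = B_0 \tilde z + B_1 g$, and take $\Phi$ with
$\lambda = 0$. Suppose $f \in \cH$ is supported in $[c,d]$ and
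$\int \Phi^* B_1 f \, dx = 0$. By (\ref{variation}), $f = \cL_0 y$ with $y$
supported in $[c,d]$, and (\ref{lagrange}) gives
\[
\langle f, z \rangle = \langle y, g \rangle = \int_c^d (B_1 f, \tilde z)\, dx.
\]
Hence $z - \tilde z = \Phi v$ in $L^2_{B_1} ((c,d), \C^{2n})$ for a
constant vector $v$. By {\bf (B)}, $v$ is unique, and so is independent of
$[c,d]$. Thus $z$ is represented by $\tilde z + \Phi v \in \cD_M$, which
$\cL_M$ maps to $g$.

It follows that $\overline{\cL_0} = \cL_M^* \subset \cL_M$. By
(\ref{green}), $\overline{\cL_0}$ is the restriction of $\cL_M$ to the null
space $\cD_0$ of the Hermitian form
$\omega (y,z) = i (Jy,z)_b - i (Jy,z)_a$. Von Neumann's formula for the
adjoint of a closed symmetric operator or relation \cite[Chapter 1]{BHS}
now reads
\[
\cD_M = \cD_0 \dotplus \ker (\cL_M - \lambda_0) \dotplus \ker (\cL_M - \bar\lambda_0).
\]
By (\ref{green}), the two kernels are $\omega$-orthogonal, and $\omega$ is
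definite on them with opposite signs. Their dimensions therefore give the
signature of $\omega$.

{\it The boundary spaces.} Let $\cQ_b$ be the quotient of $\cD_M$ by the
null space of $i (Jy,z)_b$, and define $\cQ_a$ similarly with
$-i (Jy,z)_a$. By patching, $\cD_M / \cD_0 \cong \cQ_a \oplus \cQ_b$. Apply
this on $(c,b)$ in place of $(a,b)$. The total signature is then
$(m_b, m_b)$ by {\bf (C)}. The space $\cQ_b$ is unchanged, and the regular
endpoint $c$ contributes $\C^{2n}$ with signature $(n,n)$. So $\cQ_b$ has
signature $(r,r)$, where $r = m_b - n$.

By patching, each solution that lies right defines an element of $\cQ_b$.
Let $\pi$ be this map on the $(n+r)$-dimensional space of such solutions
for $\lambda_0$. If $\pi u = 0$ and $z$ is a solution for $\bar\lambda_0$
that lies right, then $(Ju,z)$ is constant by (\ref{lagrange}) and tends to
$0$ at $b$. Thus $Ju(c)$ is orthogonal to a space of dimension $n + r$, and
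$\dim \ker \pi \le n - r$. Since $\dim \cQ_b = 2r$, the map $\pi$ is onto
and $\dim \ker \pi = n - r$.

The preimage of an $r$-dimensional isotropic subspace of $\cQ_b$ therefore
has dimension $n$, and a basis for it forms a boundary matrix. Conversely,
$\pi$ maps the span of the columns of any boundary matrix onto an isotropic
subspace $M_b$ of dimension at least $r$. Such a subspace is its own
orthogonal complement in $\cQ_b$. The same holds at $a$. By (\ref{domain}),
$\cD / \cD_0 = M_a \oplus M_b$, so $\cD$ is its own $\omega$-orthogonal
complement in $\cD_M$. Since $\cL^* \subset \cL_0^* = \cL_M$, (\ref{green})
gives $\cL^* = \cL$. \hfill $\square$

\subsection{Lagrangian Subspaces for Real $\lambda$}

\begin{lemma} \label{lagrangian-lemma}
If $\lambda \in \R \setminus \sigma_{\ess} (\cL)$, then $\ell_a (x; \lambda)$
and $\ell_b (x; \lambda)$ are Lagrangian for every $x$.
\end{lemma}

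\begin{proof}
Write $\ell_a = \Phi V_a$ and $\ell_b = \Phi V_b$ for fixed subspaces
$V_a, V_b \subset \C^{2n}$. Since $\Phi^* J \Phi = J$, it suffices to show
that $V_a$ and $V_b$ are Lagrangian. For $v, w \in V_b$, patching gives
$y, z \in \cD$ that vanish near $a$ and equal $\Phi v$, $\Phi w$ near $b$.
By (\ref{green}) and the symmetry of $\cL$, $(Jv,w) = (Jy,z)_b = 0$. So
$V_b$ is isotropic, and likewise $V_a$.

Let $K = V_a \cap V_b$, so that $\ker (\cL - \lambda) = \Phi K$. If
$Jw \perp K$, then $f_w \perp \ker (\cL - \lambda)$ by (\ref{control}). As
$\lambda \notin \sigma_{\ess} (\cL)$, we have
$\ran (\cL - \lambda) = \ker (\cL - \lambda)^{\perp}$, so
$f_w = (\cL - \lambda) y$ for some $y = \Phi v \in \cD$. Then
$w = v(d) - v(c) \in V_b + V_a$. Consequently
\[
\dim V_a + \dim V_b = \dim (V_a + V_b) + \dim K \ge 2n,
\]
and both isotropic spaces have dimension $n$.
\end{proof}

\section{The Maslov Index} \label{maslov-section}

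We use the definition and endpoint conventions of \cite{HS}. If
$\bX = \binom{X}{Y}$ is a frame for a Lagrangian subspace, then
$X^* Y = Y^* X$, so
\begin{equation} \label{frame-identity}
(X \pm iY)^* (X \pm iY) = X^* X + Y^* Y > 0.
\end{equation}
Thus $W = (X + iY)(X - iY)^{-1}$ is unitary, and the subspace consists of
the vectors $\binom{p}{q}$ with $p + iq = W (p - iq)$. For two Lagrangian
subspaces $\ell_1, \ell_2$ with unitary matrices $W_1, W_2$, set
$\tilde W = - W_1 W_2^{-1}$. Then
$\dim \ker (\tilde W + I) = \dim (\ell_1 \cap \ell_2)$.

For continuous paths $\ell_1, \ell_2$ on $[c,d]$, the Maslov index is the
spectral flow of $\tilde W$ counterclockwise through $-1$. Explicitly,
write the eigenvalues of $\tilde W (x)$ as $-e^{i \theta_j (x)}$ with each
$\theta_j$ continuous. Then
\begin{equation} \label{maslov-definition}
\mas (\ell_1, \ell_2; [c,d]) = \sum_{j=1}^n \Big(
\Big\lfloor \frac{\theta_j (d)}{2\pi} \Big\rfloor
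- \Big\lfloor \frac{\theta_j (c)}{2\pi} \Big\rfloor \Big).
\end{equation}
In particular, a counterclockwise arrival at $-1$ counts, and a
counterclockwise departure does not. On a non-compact interval the index is
the limit over an exhaustion by compact intervals.

The index is unchanged by any homotopy that keeps
$\dim (\ell_1 \cap \ell_2)$ constant at $c$ and at $d$. Indeed, $2\pi$
times (\ref{maslov-definition}) is the increment of $\arg \det \tilde W$,
plus the sum of the $\theta_j (c)$ reduced to $[0, 2\pi)$, minus the same
sum at $d$. Each of these three terms varies continuously under such a
homotopy.

\begin{lemma} \label{rotation-lemma}
Let $[c,d] \subset (a,b)$, or $[c,d] \subset [a,b)$ if {\bf (A)$^\prime$}
holds. For $k = 1,2$, let $\ell_k$ be a path of Lagrangian subspaces with a
frame $\bX_k$ that solves (\ref{system}) at $\lambda = \lambda_k$, where
$\lambda_1 < \lambda_2$. If $\ell_1 (x) \cap \ell_2 (x) \ne \{0\}$ for only
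finitely many $x \in [c,d]$, then
\[
\mas (\ell_1, \ell_2; [c,d]) = \sum_{x \in (c,d]} \dim (\ell_1 (x) \cap \ell_2 (x)).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the fundamental matrix for $\lambda_1$ with $\Phi (c) = I$.
Applying $\Phi (c + s(x - c))^{-1}$ to both paths, for $0 \le s \le 1$, is
a homotopy that preserves all intersection dimensions. We may therefore
replace $\ell_1$ by a constant path and $\bX_2$ by
$\bZ = \Phi^{-1} \bX_2$. By (\ref{variation}),
\[
\bZ^* J \bZ' = (\lambda_2 - \lambda_1) \bX_2^* B_1 \bX_2 \ge 0.
\]
Write $\bZ = \binom{X}{Y}$ and $Z_{\pm} = X \pm iY$. Now $\tilde W$ is a
constant unitary matrix times $Z_- Z_+^{-1}$, and (\ref{frame-identity})
gives
\[
\begin{aligned}
\tilde W^* \tilde W' &= (Z_+^*)^{-1} (Z_-^* Z_-' - Z_+^* Z_+') Z_+^{-1} = i \Omega, \\
\Omega &:= 2 (Z_+^*)^{-1} \bZ^* J \bZ' Z_+^{-1} \ge 0.
\end{aligned}
\]
Near any point we can choose $\phi \in \R$ so that $-1$ is not an
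eigenvalue of $V = e^{i\phi} \tilde W$. The Hermitian matrix
$H = i (I - V)(I + V)^{-1}$ is then absolutely continuous, with
$H' = 2 (I + V^*)^{-1} \Omega (I + V)^{-1} \ge 0$. Its ordered eigenvalues
are therefore non-decreasing. An eigenvalue $e^{i\theta}$ of $V$
corresponds to the eigenvalue $\tan (\theta / 2)$ of $H$, so the
$\theta_j$ can be chosen non-decreasing on $[c,d]$. By the finiteness
hypothesis, each $\theta_j$ takes each value in $2\pi \mathbb{Z}$ at most
once. The $j$th term of (\ref{maslov-definition}) is thus the number of
$x \in (c,d]$ with $\theta_j (x) \in 2\pi \mathbb{Z}$.
\end{proof}

\section{Proofs of the Main Theorems} \label{theorems-section}

\subsection{Proof of Theorem \ref{nullity-theorem}}

Replace $B_0$ by $B_0 + \frac12 (\lambda_1 + \lambda_2) B_1$ and $B_1$ by
$\frac12 (\lambda_2 - \lambda_1) B_1$. This is an affine change of
$\lambda$ that leaves $\cD$ and the two paths as they were, so we may
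assume that $\lambda_1 = -1$ and $\lambda_2 = 1$.

{\it The step function.} Regard $[a,b]$ as a subinterval of
$[-\infty, +\infty]$. For $x \in [a,b]$, let $S_x$ be the operator on $\cH$
that multiplies by $-1$ on $(a,x)$ and by $+1$ on $(x,b)$. Then
$S_x^* = S_x$, $S_x^2 = I$, $S_a = I$, and $S_b = -I$.

For $x \in (a,b)$, an element of $\ker (\cL - S_x)$ is a continuous
function of finite norm that satisfies both boundary conditions and solves
(\ref{system}) with $\lambda = -1$ on $(a,x)$ and with $\lambda = 1$ on
$(x,b)$. Evaluation at $x$ is therefore an isomorphism
\begin{equation} \label{gluing}
\ker (\cL - S_x) \cong \ell_a (x; -1) \cap \ell_b (x; 1).
\end{equation}

{\it The Schur complement.} Let $\cE$ be the spectral subspace of $\cL$ for
$[-1,1]$. Its dimension $N = \cN ([-1,1])$ is finite. Let $E$ be the
orthogonal projection onto $\cE$, and let $A$ be the restriction of $\cL$
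to $\cE$. Let $G$ be the bounded self-adjoint operator that is $0$ on $\cE$
and inverts $\cL$ on $\cE^{\perp}$ (with $G = 0$ on $\cD^{\perp}$). The
spectrum of $\cL$ on $\cE^{\perp}$ is closed and disjoint from $[-1,1]$, so
\[
\|G\| < 1.
\]
Splitting along $\cE \oplus \cE^{\perp}$ shows that, for $y, f \in \cH$,
\begin{equation} \label{splitting}
\cL y = f \quad \iff \quad y - Gf = Ey \ \text{ and } \ Ef = AEy.
\end{equation}
Since $S_x$ is unitary, $S_x - G$ has an inverse of norm at most
$(1 - \|G\|)^{-1}$. We can thus define a Hermitian operator on the
$N$-dimensional space $\cE$ by
\[
F(x) h = Ah - E (S_x - G)^{-1} h, \qquad x \in [a,b].
\]
Because $G$ vanishes on $\cE$,
\begin{equation} \label{endpoints}
F(a) = A - I \le 0, \qquad F(b) = A + I \ge 0.
\end{equation}

\begin{claim} \label{kernel-claim}
The map $h \mapsto S_x (S_x - G)^{-1} h$ is an isomorphism from
$\ker F(x)$ onto $\ker (\cL - S_x)$.
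\end{claim}

\begin{proof}
The map is a bijection of $\cH$. Let $h \in \cH$, and put
$u = (S_x - G)^{-1} h$ and $y = S_x u$, so that $S_x y = u$ and
$y - Gu = h$. By (\ref{splitting}), $\cL y = S_x y$ if and only if $h = Ey$
and $Eu = Ah$. Since $EG = 0$, we have $Ey = Eh$. The two conditions
therefore say that $h \in \cE$ and $F(x) h = 0$.
\end{proof}

\begin{claim} \label{monotone-claim}
$F$ is continuous and non-decreasing on $[a,b]$. If $x < t$ and
$h \in \ker F(x)$ is non-zero, then $\langle F(t) h, h \rangle > 0$.
\end{claim}

\begin{proof}
Let $h \in \cE$ and $x, t \in [a,b]$, and define $u$ and $v$ by
\begin{equation} \label{uv}
(S_x - G) u = h = (S_t - G) v.
\end{equation}
Then $v - u = (S_t - G)^{-1} (S_x - S_t) u$. This tends to $0$ as $t \to x$
by dominated convergence, so $F$ is continuous.

Now let $x < t$, and let $P$ be multiplication by $\chi_{(x,t)}$. Then
$S_x - S_t = 2P$ and $S_t S_x = I - 2P$. Substituting (\ref{uv}) for $h$,
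we find
\[
\langle (F(t) - F(x)) h, h \rangle
= \langle u, h \rangle - \langle h, v \rangle
= \langle (S_t - S_x) u, v \rangle = -2 \langle Pu, v \rangle.
\]
In particular, $\langle Pu, v \rangle$ is real. Also by (\ref{uv}),
$G(u - v) = S_x u - S_t v$, and hence
\[
\| G(u - v) \|^2
= \|u\|^2 + \|v\|^2 - 2 \operatorname{Re} \langle (I - 2P) u, v \rangle
= \|u - v\|^2 + 4 \langle Pu, v \rangle.
\]
Together these give
\begin{equation} \label{key-identity}
2 \langle (F(t) - F(x)) h, h \rangle = \|u - v\|^2 - \| G(u - v) \|^2 \ge 0.
\end{equation}

Finally, suppose that $F(x) h = 0$ and $\langle F(t) h, h \rangle = 0$.
Since $\|G\| < 1$, (\ref{key-identity}) forces $u = v$, and then
(\ref{uv}) gives $Pu = 0$. By Claim \ref{kernel-claim}, $y = S_x u$ is an
element of $\ker (\cL - S_x)$, and $Py = 0$. By {\bf (B)} and uniqueness
for the differential equation, $y = 0$. Hence $h = 0$.
\end{proof}

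{\it The count.} Let $\mu_1 (x) \le \dots \le \mu_N (x)$ be the eigenvalues
of $F(x)$. Each is continuous, and by (\ref{endpoints}) each has a zero in
$[a,b]$.

Suppose that $\mu_j (x) = \mu_j (t) = 0$ with $x < t$. The span of the last
$N - j + 1$ eigenvectors of $F(x)$ and the span of the first $j$
eigenvectors of $F(t)$ share a vector $h \ne 0$. For this vector,
\[
0 \le \langle F(x) h, h \rangle \le \langle F(t) h, h \rangle \le 0.
\]
As $F(x)$ is non-negative on the first span, which it leaves invariant, we
get $F(x) h = 0$. This contradicts Claim \ref{monotone-claim}. So each
$\mu_j$ has exactly one zero, and by Claim \ref{kernel-claim},
\[
\sum_{x \in [a,b]} \dim \ker (\cL - S_x) = N = \cN ([-1,1]).
\]
The terms $x = a$ and $x = b$ are the multiplicities of $1$ and $-1$ as
eigenvalues of $\cL$. Subtracting them and using (\ref{gluing}) gives the
first equality of the theorem. The second holds because
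$\ker (\bX_a^* J) = \ell_a$, by Lemma \ref{lagrangian-lemma}.
\hfill $\square$

\subsection{Proof of Theorem \ref{maslov-theorem}}

The two paths are Lagrangian by Lemma \ref{lagrangian-lemma}, and they meet
at only finitely many points by Theorem \ref{nullity-theorem}. Apply Lemma
\ref{rotation-lemma} to intervals $[c,d]$ that exhaust $\mathcal{I}$. For
either choice of $\mathcal{I}$, the intervals $(c,d]$ exhaust $(a,b)$. The
Maslov index is therefore the sum in Theorem \ref{nullity-theorem}, which
equals $\cN ((\lambda_1, \lambda_2))$. The remaining assertions follow from
\[
\cN ([\lambda_1, \lambda_2)) = \cN ((\lambda_1, \lambda_2)) + \dim \ker (\cL - \lambda_1).
\]
\hfill $\square$

\begin{remark}
Theorems \ref{nullity-theorem} and \ref{maslov-theorem} also recover the
nullity formulas of \cite[Theorem 1.3]{HS}, with one adjustment. For a
regular endpoint, the sum in the September 2020 version of that paper
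includes $x = a$. That term equals $\dim \ker (\cL^{\alpha} - \lambda_2)$,
and it must be omitted when $\lambda_2$ is an eigenvalue. The left endpoint
is likewise omitted in \cite{HS-pencils}.
\end{remark}

\section{An Application} \label{application-section}

To illustrate the case of eigenvalues at the ends of the interval, we
return to the radial hydrogen equation studied numerically in \cite{HS},
\[
- x^{-2} (x^2 \phi')' - \frac{4}{x} \phi = \lambda \phi, \qquad x \in (0, \infty).
\]
It has the form (\ref{system}) with $y = \binom{\phi}{x^2 \phi'}$. With the
boundary condition that selects solutions bounded at $0$, the eigenvalues
are $-4/k^2$, $k = 1, 2, \dots$. Take $\lambda_1 = -4$ and
$\lambda_2 = -4/9$. The frames then come from the eigenfunctions
\[
\phi_1 = e^{-2x}, \qquad \phi_3 = (8x^2 - 36x + 27) e^{-2x/3},
\]
and we compute
\[
\bX_a (x; \lambda_1)^* J \bX_b (x; \lambda_2)
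= x^2 (\phi_1' \phi_3 - \phi_1 \phi_3')
= \tfrac{32}{3} x^3 (3 - x) e^{-8x/3}.
\]
The only zero in $(0, \infty)$ is $x = 3$. The Maslov index is therefore
$1$, which accounts for the eigenvalue $-1$. Since $\cN ([-4, -4/9)) = 2$,
the inequality (\ref{HS-inequality}) is strict here, as Theorem
\ref{maslov-theorem} predicts.

\end{document}
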